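\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\renewcommand\vec[1]{\boldsymbol{#1}}
\newcommand\G{\vec G}
\newcommand\T{\vec T}
\newcommand\SIGMA{\vec\sigma}
\newcommand\us{\underline\sigma}
\newcommand\eps{\varepsilon}
\newcommand\nix{\,\cdot\,}
\newcommand\marg{\downarrow}
\newcommand\Erw{\mathrm E}
\newcommand\pr{\mathrm P}
\newcommand\cor{\mathrm{cor}}
\newcommand\dist{\mathrm{dist}}
\newcommand\TV[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand\bck[1]{\left\langle#1\right\rangle}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
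\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}

\begin{document}

\title{The Bethe formula without replica symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The cavity method proposes to compute the partition function $Z$ of a random factor graph from the marginals of its Gibbs measure, by way of the Bethe free energy.
Bapst and Coja-Oghlan justified this for configuration models under two symmetry hypotheses, one on the random factor graph and one on a planted model.
We show that neither is needed if the marginals are taken within a pure state.
For any degree sequence and any soft constraints of bounded arity, the Bethe free energy of the marginals that result from pinning a few random constraints equals $\ln Z+o(N)$, where $N$ is the number of edges.
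This holds whether or not replica symmetry is broken, and it requires no convexity.
In particular, replica symmetry alone implies the Bethe formula, and the hypothesis on the planted model can be deleted.
The proof applies a modified log-Sobolev inequality to the distribution of the factor graph given many replicas.

\bigskip
\noindent
\emph{Mathematics Subject Classification:} 05C80, 82B44
\end{abstract}

\maketitle

\section{Introduction}

\noindent
On a tree, the partition function of a spin system can be recovered from the marginals of the individual spins.
The formula that does this is called the Bethe free energy.
A sparse random graph looks like a tree from almost every vertex, so it is natural to try the same formula there.
This idea underlies the cavity method of statistical physics and its applications in combinatorics, coding and computer science~\cite{MM}.

Taken literally, however, the idea fails.
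Consider the {\em Ising antiferromagnet} on a random $d$-regular graph $\G$ with $n$ vertices, $d\geq3$.
Its Gibbs measure and partition function are
\begin{align*}
\mu_{\G}(\sigma)&=\frac1{Z(\G)}\prod_{vw\in E(\G)}e^{-\beta\sigma(v)\sigma(w)},&
Z(\G)&=\sum_{\sigma\in\{\pm1\}^n}\prod_{vw\in E(\G)}e^{-\beta\sigma(v)\sigma(w)}.
\end{align*}
All marginals are uniform, and their Bethe free energy is $n(\ln2+\frac d2\ln\cosh\beta)$.
For small $\beta>0$ this matches $\ln Z(\G)$ to leading order, but for large $\beta$ it is too big by a term linear in $n$~\cite{CLMS}.

The physics diagnosis~\cite{pnas,MP} goes as follows.
The formula should be correct if two random spins are nearly independent, a property called {\em replica symmetry}.
Otherwise the Gibbs measure splits into {\em pure states}, within each of which this independence is restored.
The formula should then be applied to the marginals of a single pure state.

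Bapst and Coja-Oghlan~\cite{BC} proved a version of the first prediction for a broad class of random factor graphs with given degrees.
They assume that the graphs converge locally to a random tree, that short cycles are harmless, and that two random spins are nearly independent with marginals determined by their neighbourhoods.
This gives an upper bound on the partition function.
For the matching lower bound they also assume the same independence in a {\em planted} model, where graphs are weighted by their partition functions.

The aim of this paper is to prove both predictions, with none of these hypotheses.
Draw an assignment from the Gibbs measure, pick a few constraints at random, and condition the Gibbs measure on the values that the assignment takes at these constraints.
Theorem~\ref{Thm_main} shows that the Bethe free energy of the resulting marginals equals $\ln Z$, up to an explicit error of smaller order than the number of edges.
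The degree sequence and the soft constraints are arbitrary, and replica symmetry may be broken in any manner.
Theorem~\ref{Thm_states} extends the formula to every sufficiently pure state of non-negligible weight.
It follows that replica symmetry alone implies the Bethe formula (Corollary~\ref{Cor_RS}), and that the main theorem of~\cite{BC} holds without the planted model and without the assumption on short cycles (Corollary~\ref{Cor_p}).

The principal idea is to dispense with the second moment method.
Draw $k$ independent assignments, or {\em replicas}, from one state of a random factor graph with $N$ edges.
Counting graphs and replicas with the same local statistics bounds the entropy of the state from above.
This bound is tight if, given the replicas, the graph is close to uniform among all compatible graphs.
We test uniformity by switchings.
Exchanging two edges that the replicas cannot tell apart changes the partition function of the state only by a factor of $1+O(1/k)$ on average.
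A log-Sobolev inequality turns this into a bound of $O(N\ln k)$ on the missing entropy, which is negligible on the scale $kN$ of the entropy of $k$ replicas.

Two things are not accomplished here.
Our formula holds for each $N$ separately, and it does not show that $N^{-1}\Erw[\ln Z]$ converges for every model; to our knowledge this remains open.
Moreover, as in~\cite{BC}, hard constraints are excluded.

Section~\ref{Sec_tools} collects general facts about measures on cubes and on matchings, and Section~\ref{Sec_factor} introduces random factor graphs.
In Section~\ref{Sec_Bethe} we state the main results and reduce them to entropy estimates, which are proved in Section~\ref{Sec_replicas}.

\subsection*{Related work}
Dembo, Montanari and Sun~\cite{DMS} established the Bethe formula on locally tree-like graphs under uniqueness assumptions along a path of parameters.
The closest successor of~\cite{BC} is the work of Coja-Oghlan and Perkins~\cite{CP1}; see also~\cite{COPS}.
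They derive the formula from replica symmetry for Poisson and for regular factor graphs, assuming that the Bethe free energy converges.
In the regular case they need these assumptions for percolated versions of the model.
Their proof sums the increments of $\Erw[\ln Z]$ over all smaller sizes, following~\cite{ASS}.
Corollary~\ref{Cor_RS} instead concerns one size at a time, allows any degree sequence and assumes no convergence.
For the hard-core model and the Potts antiferromagnet on random regular graphs, Chen, Wang and Zhang~\cite{CWZ} recently showed that replica symmetry and the Bethe formula are equivalent away from the threshold.

Beyond replica symmetry, Coja-Oghlan and Perkins~\cite{CP2,CP3} decomposed the Gibbs measures of Poisson and regular models into states that satisfy the Belief Propagation equations.
Under a convexity condition they also expressed the free energy through a cavity functional, which involves all the states and their weights~\cite{CP3}.
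The M\'ezard--Parisi formula has now been proved for classes of diluted models to which the interpolation method applies~\cite{OAI,Pan1,Pan2}.
These results identify the limiting free energy, which ours do not.
On the other hand, our formula involves just one state and is not restricted to such classes.

For Gaussian mean-field models, the analogous representation by the TAP free energy is due to Chen and Panchenko~\cite{ChP}, Subag~\cite{Subag} and Chen, Panchenko and Subag~\cite{CPS}.
From the last two papers we take the idea of using many replicas to gain a factor of $k$.
The quantity that we count is the annealed entropy, or $f$-invariant, of Bowen~\cite{Bowen}; second moment conditions for it to be attained appear in~\cite{BBS,Shriver}.
Pinning goes back to~\cite{CKPZ,Montanari,RT}, and the modified log-Sobolev inequality for transpositions to~\cite{BT,GQ,Goel}.

\subsection*{Notation}
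We write $\cP(\cX)$ for the set of distributions on a finite set $\cX$, $H$ for the entropy and $D(\nix\|\nix)$ for the Kullback--Leibler divergence.
Standard facts from information theory are used as in~\cite{CT}.
Averages over assignments drawn from $\nu$ are denoted by $\bck\nix_\nu$.
For $\nu\in\cP(\cX^W)$ and $w,w'\in W$ we let $\nu_{\marg w}$ and $\nu_{\marg w,w'}$ be the distributions of $\SIGMA(w)$ and $(\SIGMA(w),\SIGMA(w'))$, and we set
$$\cor_\nu(w,w')=\TV{\nu_{\marg w,w'}-\nu_{\marg w}\otimes\nu_{\marg w'}}.$$
The case $w=w'$ is allowed.
We will need three elementary facts.
\begin{description}
\item[E1] $|H(\rho)-H(\rho')|\leq\sum_s|\rho(s)-\rho'(s)|^{1/2}$ for all $\rho,\rho'\in\cP(\cX)$.
\item[E2] A distribution on a product of two sets that is within total variation distance $\eps$ of some product measure is within $3\eps$ of the product of its own marginals.
\item[E3] Multiplying two distributions by the same function with values in $[1/\lambda,\lambda]$ and normalising increases their total variation distance by a factor of at most $2\lambda^2$.
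\end{description}

\section{Probability measures on cubes and on matchings}\label{Sec_tools}

\noindent
The results of this section do not involve factor graphs.
Throughout, $\cX$ is a set of size at most $q$.

\subsection{Pinning}
The first lemma is the pinning lemma of~\cite{CKPZ,Montanari,RT}; we include the short proof.

\begin{lemma}\label{Lemma_pin}
Let $\nu\in\cP(\cX^W)$ and $r\geq1$.
Choose $\vec u\in\{0,\ldots,r-1\}$ and $\vec w_1,\vec w_2,\ldots\in W$ uniformly and $\SIGMA$ from $\nu$, all independently.
Let $\nu^*$ be $\nu$ conditioned on agreeing with $\SIGMA$ at $\vec w_1,\ldots,\vec w_{\vec u}$.
Then
$$\Erw\sum_{w,w'\in W}\cor_{\nu^*}(w,w')\leq|W|^2\sqrt{\ln(q)/(2r)}.$$
\end{lemma}
\begin{proof}
Let $h_u$ be the average of $H(\SIGMA(w)\mid\SIGMA(w_1),\ldots,\SIGMA(w_u))$ over $w,w_1,\ldots,w_u\in W$.
Then $h_u-h_{u+1}$ is the average mutual information of two random coordinates given $u$ others.
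By Pinsker's inequality it is at least $2|W|^{-2}\sum_{w,w'}\Erw[\cor_{\nu^*}(w,w')^2\mid\vec u=u]$.
Since $h_0-h_r\leq\ln q$, the assertion follows from Cauchy--Schwarz.
\end{proof}

If correlations are weak already, then conditioning on an event that is not too unlikely hardly moves the marginals (cf.~\cite[Section~2]{BC}).

\begin{lemma}\label{Lemma_cond}
Let $\nu\in\cP(\cX^W)$, $\pi\in\cP(W)$ and $\alpha=\sum_{w,w'}\pi(w)\pi(w')\cor_\nu(w,w')$.
If $\nu(\cE)>0$, then
$$\sum_w\pi(w)\TV{\nu[\nix|\cE]_{\marg w}-\nu_{\marg w}}\leq q\sqrt{\alpha/\nu(\cE)}.$$
\end{lemma}
\begin{proof}
Fix $\omega\in\cX$, let $s_w$ be the sign of $\nu[\nix|\cE]_{\marg w}(\omega)-\nu_{\marg w}(\omega)$ and let $f(\sigma)=\sum_w\pi(w)s_w\vec1\{\sigma(w)=\omega\}$.
The variance of $f$ under $\nu$ is at most $\alpha$.
Hence $\bck f_{\nu[\nix|\cE]}-\bck f_\nu\leq\sqrt{\alpha/\nu(\cE)}$ by Cauchy--Schwarz.
Now sum over $\omega$.
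\end{proof}

\subsection{Replicas}
Let $\SIGMA^1,\ldots,\SIGMA^k$ be independent samples from $\nu\in\cP(\cX^W)$.
Give $w\in W$ the {\em label} $(\SIGMA^1(w),\ldots,\SIGMA^k(w))$.
Let $\Lambda(W)$ be the logarithm of the number of distinct ways to rearrange these labels among the elements of $W$.

\begin{lemma}\label{Lemma_rep}
With $\Gamma=\sum_{w,w'}\cor_\nu(w,w')$ we have
$$-q^k\Big(\ln(|W|+1)+|W|^{1/2}(k\Gamma)^{1/4}\Big)\leq\bck{\Lambda(W)}_{\nu^{\otimes k}}-k\sum_{w\in W}H(\nu_{\marg w})\leq q|W|\ln(k+1).$$
\end{lemma}
\begin{proof}
Let $\hat\rho\in\cP(\cX^k)$ be the empirical distribution of the labels and let $\bar\rho=|W|^{-1}\sum_w\nu_{\marg w}^{\otimes k}$ be its mean.
The standard bounds on multinomial coefficients give
$$|W|H(\hat\rho)-q^k\ln(|W|+1)\leq\Lambda(W)\leq|W|H(\hat\rho).$$
The measure $\bar\rho$ is the distribution of the label of a uniformly random $\vec w\in W$.
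Therefore $H(\bar\rho)=k|W|^{-1}\sum_wH(\nu_{\marg w})+I$, where $I$ is the mutual information of $\vec w$ and its label.
Given how often each symbol occurs in the label, the order of the symbols is uniform and independent of $\vec w$.
Thus $0\leq I\leq q\ln(k+1)$.
The upper bound now follows from $\bck{H(\hat\rho)}\leq H(\bar\rho)$.

For the lower bound, the joint distribution of the labels of $w,w'$ is within $k\,\cor_\nu(w,w')$ of the product of its marginals.
Hence each $\hat\rho(y)$ has variance at most $k\Gamma/|W|^2$.
By {\bf E1} we get $\bck{H(\hat\rho)}\geq H(\bar\rho)-q^k(k\Gamma/|W|^2)^{1/4}$.
\end{proof}

\subsection{Switchings}
Suppose that a finite set $U$ is partitioned into classes, and that each class $K$ comes with a set $K'$ of the same size.
Let $\cH$ be the set of all maps on $U$ that send every $K$ bijectively to $K'$.
For $g\in\cH$ and $e,e'$ in the same class, let $g^{ee'}$ arise from $g$ by exchanging the values at $e$ and $e'$.
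The following is the modified log-Sobolev inequality for random transpositions~\cite{BT,GQ,Goel}, in the form that we need.

\begin{lemma}\label{Lemma_LSI}
Every strictly positive $P\in\cP(\cH)$ satisfies
$$\ln|\cH|-H(P)\leq\sum_K\frac1{|K|}\sum_{e,e'\in K}J(e,e'),\qquad\mbox{where}\quad J(e,e')=\sum_{g\in\cH}P(g)\ln\frac{P(g)}{P(g^{ee'})}.$$
\end{lemma}
\begin{proof}
Fix a linear order on $U$.
For $e\in K$ let $K_e=\{e'\in K:e'\geq e\}$, so that $\ln|\cH|=\sum_e\ln|K_e|$.
Draw $g$ from $P$ and condition on its values before $e$.
Then $g(e)$ has some distribution $(p_v)$ on a set of $|K_e|$ remaining values.
By Jensen's inequality,
$$\ln|K_e|-H(p)=\sum_vp_v\ln(p_v|K_e|)\leq\frac1{|K_e|}\sum_{v,v'}p_v\ln\frac{p_v}{p_{v'}}.$$
Exchanging the values at $e$ and $g^{-1}(v')$ maps the extensions with $g(e)=v$ bijectively to those with $g(e)=v'$.
We apply the log-sum inequality along this bijection.
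As $v'$ ranges over the remaining values, $g^{-1}(v')$ ranges over $K_e$.
The chain rule thus yields
$$\ln|\cH|-H(P)\leq\sum_{e\in U}\frac1{|K_e|}\sum_{e'\in K_e}J(e,e').$$
Finally, average over a uniformly random order.
For distinct $e,e'$ in a class of size $m$, the mean coefficient of $J(e,e')$ is $\frac1m\sum_{s=1}^m\frac{s-1}{(m-1)s}\leq\frac1m$.
Since $J(e,e')$ is a Kullback--Leibler divergence, it is non-negative, and the lemma follows.
\end{proof}

\section{Factor graphs}\label{Sec_factor}

\subsection{Random factor graphs}
We work with the configuration model of~\cite{BC}, except that we do not bound the degrees of the variables or the number of different weight functions.
Fix an integer $\Delta\geq1$, a real $\beta>0$ and finite sets $\Omega$ of {\em spins} and $\Theta$ of {\em types}, with $|\Omega|\geq2$.

\begin{definition}
A {\bf\em model} $\cM=(V,F,d,t,(\psi_a)_{a\in F})$ consists of
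\begin{description}
\item[M1] finite non-empty sets $V$ of variable nodes and $F$ of constraint nodes,
\item[M2] degrees $d:V\cup F\to\{1,2,\ldots\}$ with $d(a)\leq\Delta$ for $a\in F$, which give rise to the sets of {\bf\em clones} $C_V=\{(x,i):x\in V,\,1\leq i\leq d(x)\}$ and $C_F=\{(a,j):a\in F,\,1\leq j\leq d(a)\}$,
\item[M3] a map $t:C_V\cup C_F\to\Theta$ such that each type occurs equally often in $C_V$ and in $C_F$,
\item[M4] weight functions $\psi_a:\Omega^{d(a)}\to[e^{-\beta},e^\beta]$.
\end{description}
A {\bf\em factor graph} is a type-preserving bijection $G:C_V\to C_F$.
\end{definition}

Let $\cG$ be the set of all factor graphs and let $\G\in\cG$ be uniformly random.
We write $N=|C_V|$ for the number of edges, so that $|V|,|F|\leq N$, and we set $q=|\Omega|^\Delta$.
{\em From now on $C$ denotes a positive number that depends on $\Delta,\beta,\Omega,\Theta$ only and may change from line to line.}

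Let $\partial_G(a,j)$ be the variable whose clone is matched to $(a,j)$.
For $\sigma\in\Omega^V$ let $\sigma(\partial_Ga)=(\sigma(\partial_G(a,j)))_{j\leq d(a)}$.
The weight, the partition function and the Gibbs measure are
$$\psi_G(\sigma)=\prod_{a\in F}\psi_a(\sigma(\partial_Ga)),\qquad Z(G)=\sum_{\sigma\in\Omega^V}\psi_G(\sigma),\qquad\mu_G(\sigma)=\frac{\psi_G(\sigma)}{Z(G)}.$$

\begin{example}\upshape
With one type, $d(x)=d$ and $d(a)=2$ we obtain spin systems on the random $d$-regular multigraph, such as the Ising and Potts models.
With two types that record the signs of the literals we obtain random $k$-SAT with given literal degrees, at positive temperature.
\end{example}

\begin{example}\label{Ex_Poisson}\upshape
Suppose that every constraint picks its variables uniformly and independently, as in models of Erd\H os--R\'enyi type.
Given the degrees and the weight functions, and after discarding isolated variables, this is a model with one type.
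Our bounds are uniform in the model and therefore cover this case.
\end{example}

\subsection{States}
Let $\nu\in\cP(\Omega^V)$.
Given $G$, we write $\nu_{\marg a}$ for the distribution of $\SIGMA(\partial_Ga)$ under $\nu$, and we define $\nu_{\marg a,b}$ and $\cor_\nu(a,b)$ for $a,b\in F$ accordingly.
Let
$$\alpha(\nu)=\frac1{N^2}\sum_{x,y\in V}d(x)d(y)\cor_\nu(x,y),\qquad\gamma_G(\nu)=\frac1{N^2}\sum_{a,b\in F}\cor_\nu(a,b).$$
Summing over pairs of edges, we see that
\begin{equation}\label{eqalpha}
\alpha(\nu)\leq\Delta^2\gamma_G(\nu).
\end{equation}
We call $\nu$ {\bf\em $\delta$-symmetric} if $\alpha(\nu)<\delta$.
A non-empty set $S\subset\Omega^V$ is a {\bf\em $\delta$-state} of $G$ if $\mu_G[\nix|S]$ is $\delta$-symmetric.
If the degrees are bounded or uniformly integrable, then $\alpha(\nu)\to0$ if and only if $|V|^{-2}\sum_{x,y}\cor_\nu(x,y)\to0$, which is the usual notion of replica symmetry.

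The following experiment produces a state.
Its parameters are an integer $r$ and a partition $\vec S$ of $\Omega^V$ into $\#\vec S$ classes that does not depend on $\G$.
The case of main interest is the trivial partition, $\#\vec S=1$.
\begin{description}
\item[PIN1] Choose $\G$, draw $\SIGMA$ from $\mu_{\G}$, and let $S(\SIGMA)$ be the class of $\vec S$ that contains $\SIGMA$.
\item[PIN2] Independently, choose $\vec u\in\{0,\ldots,r-1\}$ uniformly, and obtain $\vec A\subset F$ by drawing $\vec u$ constraint nodes uniformly with replacement.
\item[PIN3] Let $\vec Q=\{\tau\in S(\SIGMA):\tau(\partial_{\G}a)=\SIGMA(\partial_{\G}a)\mbox{ for all }a\in\vec A\}$ and $\mu^*=\mu_{\G}[\nix|\vec Q]$.
\end{description}
For given $\G$ and $\vec A$ the possible sets $\vec Q$, which we call {\em cells}, partition $\Omega^V$.
There are at most $\#\vec S\,q^{|\vec A|}$ of them, whence
\begin{equation}\label{eqcell}
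\Erw[-\ln\mu_{\G}(\vec Q)\mid\G,\vec A]\leq\ln\#\vec S+|\vec A|\ln q.
\end{equation}
Moreover, Lemma~\ref{Lemma_pin}, applied to $(\SIGMA(\partial_Ga))_{a\in F}$ for each $G$ and within each class of $\vec S$, shows that
\begin{equation}\label{eqgamma}
\Erw[\gamma_{\G}(\mu^*)]\leq Cr^{-1/2}.
\end{equation}

\section{The Bethe free energy}\label{Sec_Bethe}

\subsection{The functional}
For $\psi:\Omega^h\to(0,\infty)$ and $\rho_1,\ldots,\rho_h\in\cP(\Omega)$ let
$$\Phi_\psi(\rho_1,\ldots,\rho_h)=\max\big\{H(\rho)+\bck{\ln\psi}_\rho:\rho\in\cP(\Omega^h),\ \rho_{\marg j}=\rho_j\mbox{ for all }j\big\}.$$

\begin{definition}
The {\bf\em Bethe free energy} of a family $p=(p_x)_{x\in V}$ of distributions on $\Omega$ is
$$\cB_G(p)=\sum_{x\in V}(1-d(x))H(p_x)+\sum_{a\in F}\Phi_{\psi_a}\big(p_{\partial_G(a,1)},\ldots,p_{\partial_G(a,d(a))}\big).$$
For $\nu\in\cP(\Omega^V)$ we let $\cB_G(\nu)$ be the Bethe free energy of its marginals $(\nu_{\marg x})_{x\in V}$.
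\end{definition}

This is the functional of~\cite{BC}, written down on a finite graph.
Clearly $|\cB_G(p)|,|\ln Z(G)|\leq CN$.
We compare families of marginals, and measures through their marginals, by $\dist(p,p')=N^{-1}\sum_xd(x)\TV{p_x-p_x'}$.
In addition, we define the {\em Bethe entropy}
$$H_G(\nu)=\sum_{x\in V}(1-d(x))H(\nu_{\marg x})+\sum_{a\in F}H(\nu_{\marg a}).$$
Let $\cR(\psi)$ be the set of distributions of the form $\rho(s)\propto\psi(s)\prod_jf_j(s_j)$ with $f_j\in\cP(\Omega)$.
Let $\eta_a(\nu)$ be the total variation distance of $\nu_{\marg a}$ from $\cR(\psi_a)$.

\begin{lemma}\label{Lemma_cont}
For all $G,p,p',\nu$ we have
\begin{align}
|\cB_G(p)-\cB_G(p')|&\leq CN\sqrt{\dist(p,p')},\label{eqcont}\\
0\leq\cB_G(\nu)-H_G(\nu)-\bck{\ln\psi_G}_\nu&\leq C\sum_{a\in F}\sqrt{\eta_a(\nu)}.\label{eqgap}
\end{align}
\end{lemma}
\begin{proof}
Suppose that $\rho$ has marginals $\rho_j$, and let $\rho_j'$ be other distributions.
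Applying an optimal coupling to each coordinate, we obtain $\rho'$ with marginals $\rho'_j$ and $\TV{\rho-\rho'}\leq\sum_j\|\rho_j-\rho_j'\|_{\rm TV}$.
By {\bf E1}, $\Phi_{\psi_a}$ is therefore H\"older continuous with exponent $1/2$ and constant $C$.
So is $H$, and (\ref{eqcont}) follows from Cauchy--Schwarz.

The first inequality in (\ref{eqgap}) is immediate from the definition of $\Phi$.
For the second, let $\rho'\in\cR(\psi_a)$.
Among the distributions $\rho$ with the same marginals as $\rho'$, the sum $H(\rho)+\bck{\ln\psi_a}_\rho+D(\rho\|\rho')$ is constant.
Hence $\rho'$ attains the maximum that defines $\Phi_{\psi_a}$ at its own marginals.
Choose $\rho'$ closest to $\nu_{\marg a}$ and use H\"older continuity.
\end{proof}

\subsection{Pure states}
The main result of the paper is the following.

\begin{theorem}\label{Thm_main}
For every model, every partition $\vec S$ and every $16\leq r\leq\sqrt N$ the measure $\mu^*$ from {\bf PIN1}--{\bf PIN3} satisfies $\Erw[\alpha(\mu^*)]\leq Cr^{-1/2}$ and
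$$\Erw\big|\ln Z(\G)-\cB_{\G}(\mu^*)\big|\leq C\left(N\,\frac{\ln\ln r}{\ln r}+\ln\#\vec S\right).$$
\end{theorem}

Thus, with the trivial partition, pinning a bounded number of constraints determines $\ln Z(\G)$ up to $\eps N$.
Pinning up to $\sqrt N$ of them reduces the error to $O(N\ln\ln N/\ln N)$.
The next theorem shows that the particular way of producing a state is immaterial.

\begin{theorem}\label{Thm_states}
For any $\eps>0$ there is $\delta>0$ such that the following holds for every model with $N>1/\delta$ and every partition $\vec S$ with $\#\vec S\leq e^{\delta N}$.
With probability at least $1-\eps$ over the choice of $\G,\SIGMA$ in {\bf PIN1}, every $\delta$-state $S'\subset S(\SIGMA)$ with $\mu_{\G}[S'|S(\SIGMA)]\geq\eps$ satisfies
$$\big|\ln Z(\G)-\cB_{\G}(\mu_{\G}[\nix|S'])\big|\leq\eps N.$$
\end{theorem}

For the trivial partition this says that {\em all} $\delta$-states of weight at least $\eps$, however they depend on $\G$, have the correct Bethe free energy.
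We may also partition $\Omega^V$ by the spins of $\vec u<r$ random variables, drawn in proportion to their degrees, and take $S'=S(\SIGMA)$.
By Lemma~\ref{Lemma_pin}, applied to the variable clones, we then obtain the Bethe formula for the usual pinning of variables whenever $r\to\infty$ and $r=o(N)$.

One of the two inequalities holds for all symmetric measures simultaneously.

\begin{theorem}\label{Thm_upper}
For any $\eps>0$ there is $\delta>0$ such that for every model with $N>1/\delta$, with probability at least $1-e^{-N}$ every $\delta$-symmetric $\nu\in\cP(\Omega^V)$ satisfies
$H(\nu)+\bck{\ln\psi_{\G}}_\nu\leq\cB_{\G}(\nu)+\eps N$.
\end{theorem}

The proof is in Section~\ref{Sec_labels}.
For $\nu=\mu_G[\nix|S]$ the left hand side is
\begin{equation}\label{eqGibbs}
H(\nu)+\bck{\ln\psi_G}_\nu=\ln Z(G)+\ln\mu_G(S).
\end{equation}
This leads to a variational formula that makes no reference to pinning.

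\begin{corollary}
For any $\eps>0$ and all small enough $\delta>0$, with probability tending to one as $N\to\infty$,
$$\Big|\ln Z(\G)-\min\big\{\cB_{\G}(\mu_{\G}[\nix|S]):S\mbox{ is a $\delta$-state and }\mu_{\G}(S)\geq e^{-\delta N}\big\}\Big|\leq\eps N.$$
\end{corollary}
\begin{proof}
Theorem~\ref{Thm_upper}, with $\eps/2$ in place of $\eps$, and (\ref{eqGibbs}) bound the minimum from below.
For the converse take $S=\vec Q$, with the trivial partition and $r=\lfloor\sqrt N\rfloor$, and use Theorem~\ref{Thm_main}, (\ref{eqcell}) and Markov's inequality.
\end{proof}

\subsection{Symmetry}
Taking $S'=\Omega^V$ in Theorem~\ref{Thm_states}, we obtain the replica symmetric prediction of~\cite{pnas}.

\begin{corollary}\label{Cor_RS}
Consider any sequence of models with $N\to\infty$.
If $\alpha(\mu_{\G})\to0$ in probability, then
$$\Erw\big|\ln Z(\G)-\cB_{\G}(\mu_{\G})\big|=o(N).$$
\end{corollary}

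To compare with~\cite{BC} we recall its setting.
Let $(\cM_n)_n$ be models with $n$ variables, with all degrees at most $\Delta$, and with weight functions from a fixed finite set.
Write $[G,v]$ for the isomorphism class of the component of $G$ rooted at $v$, including types, weight functions and the numbering of the clones.
Let $\partial^\ell$ denote truncation at depth $\ell$.
The sequence {\em converges locally} to the distribution $\vartheta$ of a random rooted tree $\T$ if, for every $\ell$, the empirical distribution of $\partial^\ell[\G,v]$ over $v\in V\cup F$ converges in probability to the distribution of $\partial^\ell\T$.

Let $\cV$ and $\cF$ be the sets of trees rooted at a variable and at a constraint, respectively.
Write $d_T$ and $\psi_T$ for the degree and the weight function of the root, and $T\uparrow j$ for $T$ re-rooted at the $j$th neighbour of the root.
A {\em marginal assignment} is determined by a measurable map $T\in\cV\mapsto p_T\in\cP(\Omega)$; on $\cF$ it consists of the maximisers in the definition of $\Phi$.
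Its Bethe free energy is
\begin{equation}\label{eqtree}
\cB_\vartheta(p)=\Erw[(1-d_{\T})H(p_{\T})\mid\cV]+\frac{\pr[\T\in\cF]}{\pr[\T\in\cV]}\,\Erw\big[\Phi_{\psi_{\T}}(p_{\T\uparrow1},\ldots,p_{\T\uparrow d_{\T}})\mid\cF\big].
\end{equation}
Let $p_{\ell,T}=\Erw[p_{\T}\mid\partial^\ell\T=T]$, or the uniform distribution if the condition has probability zero, and let $p^{(\ell)}_x=p_{\ell,\partial^\ell[\G,x]}$.
The sequence is {\em $p$-symmetric} if for every $\eps>0$ and all large enough $\ell$,
$$\lim_{n\to\infty}\pr\Big[\frac1{n^2}\sum_{x,y\in V}\TV{\mu_{\G\marg x,y}-p^{(\ell)}_x\otimes p^{(\ell)}_y}>\eps\Big]=0.$$

\begin{corollary}\label{Cor_p}
If $(\cM_n)_n$ converges locally to $\vartheta$ and is $p$-symmetric, then $\lim_{n\to\infty}\frac1n\Erw[\ln Z(\G)]=\cB_\vartheta(p)$.
\end{corollary}

Theorem~4.4 of~\cite{BC} reaches this conclusion under two further hypotheses, namely that the sequence has high girth and that the planted distribution is $p$-symmetric as well.

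\begin{proof}
By {\bf E2} and the bound on the degrees, $p$-symmetry implies that $\alpha(\mu_{\G})\to0$ in probability.
Taking marginals, we also find $\lim_\ell\limsup_n\Erw[\dist(\mu_{\G},p^{(\ell)})]=0$.
Hence Corollary~\ref{Cor_RS} and (\ref{eqcont}) give
$$\lim_{\ell\to\infty}\limsup_{n\to\infty}n^{-1}\Erw\big|\ln Z(\G)-\cB_{\G}(p^{(\ell)})\big|=0.$$
Each summand of $\cB_{\G}(p^{(\ell)})$ is a function of a neighbourhood of depth $\ell+1$.
By local convergence, $n^{-1}\Erw[\cB_{\G}(p^{(\ell)})]$ thus tends to the expression (\ref{eqtree}) with $p_T$ replaced by $p_{\ell,\partial^\ell T}$.

It remains to let $\ell\to\infty$.
The martingale convergence theorem shows that $p_{\ell,\partial^\ell T}\to p_T$ for $\vartheta$-almost all $T\in\cV$.
Because a variable has at most $\Delta$ neighbours, we have
$\pr[\T\in\cF,\,d_{\T}\geq j,\,\T\uparrow j\in\cE]\leq\Delta\,\pr[\T\in\cE]$
for all $\cE\subset\cV$ that depend on finitely many levels, and hence for all measurable $\cE\subset\cV$.
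So the convergence also holds almost surely at $\T\uparrow j$, and bounded convergence completes the proof.
\end{proof}

\begin{example}\upshape
Neither the restriction to a state nor the randomness of the graph can be dispensed with.
For the Ising ferromagnet on any $d$-regular graph, $d\geq3$, the marginals are uniform and $\cB_G(\mu_G)=n(\ln2+\frac d2\ln\cosh\beta)$.
For large $\beta$ this is smaller than $\beta dn/2\leq\ln Z(G)$ by a linear term.
If $G$ is a disjoint union of many graphs of equal size and large girth, then it is locally tree-like and $\alpha(\mu_G)$ is arbitrarily small, but the gap remains.
\end{example}

\subsection{Proof of Theorem~\ref{Thm_main}}
Write $\Erw_A$ for the expectation given $\vec A=A$, and let $\gamma_A=\Erw_A[\gamma_{\G}(\mu^*)]$.
We prove the following two statements in Section~\ref{Sec_replicas}.
The first says that the marginals of $\mu^*$ at the constraints have the form predicted by Belief Propagation.
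The second says that the Bethe entropy of $\mu^*$ is its true entropy.

\begin{lemma}\label{Lemma_cavity}
For every $A$ we have $\Erw_A\sum_{a\in F}\eta_a(\mu^*)\leq C(1+N\sqrt{\gamma_A})$.
\end{lemma}

\begin{proposition}\label{Prop_entropy}
For every $A$ and all integers $k,N\geq2$ we have
$$\Erw_A\big|H(\mu^*)-H_{\G}(\mu^*)\big|\leq C\Big(\frac{N\ln k}k+\ln\#\vec S+|A|\ln N\Big)+e^{Ck}\big(\ln N+N\gamma_A^{1/4}\big).$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm_main}]
The bound on $\alpha(\mu^*)$ follows from (\ref{eqalpha}) and (\ref{eqgamma}).
By (\ref{eqGibbs}),
$$\ln Z(\G)-\cB_{\G}(\mu^*)=\big[H(\mu^*)-H_{\G}(\mu^*)\big]-\big[\cB_{\G}(\mu^*)-H_{\G}(\mu^*)-\bck{\ln\psi_{\G}}_{\mu^*}\big]-\ln\mu_{\G}(\vec Q).$$
Proposition~\ref{Prop_entropy} bounds the first term and (\ref{eqcell}) the third.
By (\ref{eqgap}), Lemma~\ref{Lemma_cavity} and Cauchy--Schwarz, the second bracket has conditional expectation at most $C(\sqrt N+N\gamma_A^{1/4})$.
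Moreover, $\Erw[\gamma_{\vec A}^{1/4}]\leq Cr^{-1/8}$ by (\ref{eqgamma}).
Therefore,
$$\Erw|\ln Z(\G)-\cB_{\G}(\mu^*)|\leq C\Big(\frac{N\ln k}k+\ln\#\vec S+r\ln N+\sqrt N\Big)+e^{Ck}\big(\ln N+Nr^{-1/8}\big).$$
Take $k=\lfloor c\ln r\rfloor$ with a constant $c>0$ so small that $e^{Ck}\leq r^{1/16}$.
If $k<2$, then $r$ is bounded and the theorem is trivial.
Otherwise $N\ln k/k\leq CN\ln\ln r/\ln r$.
Since $r\leq\sqrt N$, all other terms apart from $\ln\#\vec S$ are at most $CN/\ln r$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_states}}
We may assume that $\eps<1$.
Pick a small $\xi=\xi(\eps)>0$, then a large $r=r(\xi)$, and finally a small $\delta=\delta(\eps,\xi,r)>0$.
For a cell $Q$ of $G$ let
$$b(Q)=N^{-1}\big|\ln Z(G)-\cB_G(\mu_G[\nix|Q])\big|+\alpha(\mu_G[\nix|Q]).$$
Theorem~\ref{Thm_main} gives $\Erw[b(\vec Q)]\leq\xi$.
Hence, with probability at least $1-\eps$ we have $\Erw[b(\vec Q)\mid\G,S(\SIGMA)]\leq\xi/\eps$.
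Fix such an outcome $(G,S)$ and let $\nu=\mu_G[\nix|S]$.
There is a set $A$ with $|A|<r$ such that $\sum_Q\nu(Q)b(Q)\leq\xi/\eps$, where $Q$ ranges over the at most $q^r$ cells contained in $S$.

Now let $S'\subset S$ be a $\delta$-state with $\nu(S')\geq\eps$.
Discard all cells that violate one of the conditions
$$b(Q)\leq4\xi/\eps^2,\qquad\nu(S'\cap Q)\geq\eps\nu(Q)/4,\qquad\nu(S'\cap Q)\geq\eps q^{-r}/4.$$
Each condition removes at most $\eps/4$ from the mass $\nu(S')$, so some cell $Q$ survives.
Applying Lemma~\ref{Lemma_cond} with $\pi(x)=d(x)/N$ to $\nu[\nix|Q]$ and to $\nu[\nix|S']$, we get
$$\dist(\nu[\nix|Q],\nu[\nix|S'\cap Q])\leq4q\sqrt{\xi/\eps^3},\qquad\dist(\nu[\nix|S'],\nu[\nix|S'\cap Q])\leq2q\sqrt{\delta q^r/\eps}.$$
The assertion follows from these bounds, (\ref{eqcont}) and $b(Q)\leq4\xi/\eps^2$. \qed

\section{Conditioning on the replicas}\label{Sec_replicas}

\subsection{Labellings}\label{Sec_labels}
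Fix $k\geq2$ and assume that $N\geq2$.
We use $R$ to denote error terms of the form
$$R=CN\ln k+e^{Ck}\ln N,$$
where $C$ may again change from line to line.

We partition the nodes into {\em groups}.
Each variable of degree greater than $k$ forms a group of its own; there are at most $N/k$ of these {\em heavy} variables.
Two other variables are in the same group if they have the same number of clones of each type.
Two constraints $a,b$ are {\em similar} if $d(a)=d(b)$ and $t(a,j)=t(b,j)$ for all $j$.
They are in the same group if they are similar and $\lfloor k\ln\psi_a(s)\rfloor=\lfloor k\ln\psi_b(s)\rfloor$ for all $s$.
In that case
\begin{equation}\label{eqclose}
|\ln\psi_a-\ln\psi_b|\leq1/k.
\end{equation}
Apart from the heavy variables there are at most $k^C$ groups.

A {\em labelling} $L$ assigns an element of $\Omega^k$ to each variable and an element of $(\Omega^{d(a)})^k$ to each constraint $a$.
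A variable clone inherits the label of its variable, and a constraint clone $(a,j)$ inherits the $j$th coordinates of the label of $a$.
So every clone carries a label in $\Omega^k$.
Let $\cG(L)$ be the set of factor graphs that only match clones with equal labels.
A graph $G$ and a tuple $\us=(\sigma^1,\ldots,\sigma^k)$ of assignments induce the labelling
$$x\mapsto(\sigma^i(x))_{i\leq k},\qquad a\mapsto(\sigma^i(\partial_Ga))_{i\leq k}.$$
This is a bijection between the pairs $(G,\us)$ and the pairs $(G,L)$ with $G\in\cG(L)$.

The {\em profile} of $L$ records how often each label occurs in each group.
Let $\cN(L)$ be the number of labellings with the same profile as $L$.
Let $C_\theta$ be the set of variable clones of type $\theta$.
With $\Lambda$ as in Lemma~\ref{Lemma_rep}, computed for the labelling induced by $(G,\us)$, define
$$X(G,\us)=\sum_{\text{groups }W}\Lambda(W)-\sum_{\theta\in\Theta}\Lambda(C_\theta).$$
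The first sum equals $\ln\cN(L)$.
If $N_{\theta,y}$ clones in $C_\theta$ have label $y$, then $|\cG(L)|=\prod_{\theta,y}N_{\theta,y}!$, while $|\cG|=\prod_\theta|C_\theta|!$.
Consequently,
\begin{equation}\label{eqcount}
\cN(L)\,|\cG(L)|=|\cG|\exp(X(G,\us)).
\end{equation}
The profile determines the number of clones of each type and label on either side, and therefore $|\cG(L)|$ and $X$.
So (\ref{eqcount}) is the number of pairs $(G,\us)$ with the profile of $L$.

\begin{lemma}\label{Lemma_first}
Let $\Xi(G)=\sum_{\us}\exp(-X(G,\us))$.
Then $\Erw[\Xi(\G)]\leq e^R$.
Moreover, for all $G$ and all $\nu\in\cP(\Omega^V)$,
\begin{align}
kH(\nu)&\leq\bck{X(G,\nix)}_{\nu^{\otimes k}}+\ln\Xi(G),\label{eqfirst}\\
-R-e^{Ck}N\gamma_G(\nu)^{1/4}&\leq\bck{X(G,\nix)}_{\nu^{\otimes k}}-kH_G(\nu)\leq R+e^{Ck}N\alpha(\nu)^{1/4}.\label{eqX}
\end{align}
\end{lemma}
\begin{proof}
By (\ref{eqcount}), $\Erw[\Xi(\G)]$ is the number of profiles that occur.
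The heavy variables contribute a factor of at most $|\Omega|^N$ to this number, and every other group at most $(N+1)^{q^k}$.
Thus $\Erw[\Xi(\G)]\leq e^R$.
The bound (\ref{eqfirst}) says that the divergence of $\nu^{\otimes k}$ from $e^{-X(G,\nix)}/\Xi(G)$ is non-negative.

For (\ref{eqX}), apply Lemma~\ref{Lemma_rep} to each $C_\theta$ and to each group other than the heavy variables.
For the sets $C_\theta$ and the groups of variables we have $\Gamma\leq N^2\alpha(\nu)$.
For the groups of constraints we have $\Gamma\leq N^2\gamma_G(\nu)$.
A heavy variable has $\Lambda=0$, and the sum of $kH(\nu_{\marg x})$ over all heavy $x$ is at most $N\ln|\Omega|$.
The main terms add up to $kH_G(\nu)$, because each $x$ has $d(x)$ clones.
In the upper bound, the lower estimate of Lemma~\ref{Lemma_rep} is needed only for the sets $C_\theta$, so only $\alpha(\nu)$ appears.
In the lower bound we use (\ref{eqalpha}).
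\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_upper}]
By Markov's inequality, $\ln\Xi(\G)\leq R+N$ with probability at least $1-e^{-N}$.
In this case (\ref{eqfirst}) and (\ref{eqX}) show that every $\delta$-symmetric $\nu$ satisfies
$$H(\nu)\leq H_{\G}(\nu)+CN\ln(k)/k+e^{Ck}(\ln N+N\delta^{1/4}).$$
Choose $k$ large and then $\delta$ small, and apply the first inequality in (\ref{eqgap}).
\end{proof}

\subsection{Proof of Proposition~\ref{Prop_entropy}}
For the rest of the paper we fix $A$ and write $\Erw,\gamma$ instead of $\Erw_A,\gamma_A$.
We index the cells by $z=(S,(s_a)_{a\in A})$, where $S$ is a class of $\vec S$ and $s_a\in\Omega^{d(a)}$.
There are at most $M=\#\vec S\,q^{|A|}$ indices.
Let
$$Q_G(z)=\{\sigma\in S:\sigma(\partial_Ga)=s_a\mbox{ for all }a\in A\},\qquad Z_z(G)=\sum_{\sigma\in Q_G(z)}\psi_G(\sigma),$$
and let $\vec z$ be the index of $\vec Q$.
Given $\G$ and $\vec z$, draw $k$ independent replicas $\underline\SIGMA=(\SIGMA^1,\ldots,\SIGMA^k)$ from $\mu^*$.
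Let $\vec L$ be the labelling induced by $(\G,\underline\SIGMA)$.
The distribution of $(\G,\underline\SIGMA)$ is
\begin{equation}\label{eqjoint}
P(G,\us)=\frac{\prod_{i=1}^k\psi_G(\sigma^i)}{|\cG|\,Z(G)\,Z_z(G)^{k-1}}\qquad\mbox{if }\sigma^1,\ldots,\sigma^k\in Q_G(z),
\end{equation}
and $P(G,\us)=0$ if the $\sigma^i$ do not lie in a common cell.
The labelling determines whether there is a common cell, its index $z$, and the numerator of (\ref{eqjoint}).

The next two lemmas show that each factor on the left of (\ref{eqcount}) is matched by an entropy.

\begin{lemma}\label{Lemma_labels}
We have $H(\vec L)\geq\Erw[\ln\cN(\vec L)]-2N-k\ln M$.
\end{lemma}
\begin{proof}
Let $P_0(G,\us)=|\cG|^{-1}\prod_i\mu_G(\sigma^i)$.
A permutation of the nodes that preserves every group extends to a type-preserving permutation of the clones, which keeps the positions $j$ of the constraint clones.
It thereby acts bijectively on the pairs $(G,\us)$, and it permutes the labels of the nodes accordingly.
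By (\ref{eqclose}) it changes each $\ln\psi_G(\sigma)$, and hence $\ln Z(G)$, by at most $N/k$.
So it changes $\ln P_0$ by at most $2N$.
Any two labellings with the same profile are related by such a permutation.
Therefore $P_0(L)\leq e^{2N}/\cN(L)$ for all $L$.

Furthermore, $D(P\|P_0)=(k-1)\Erw[-\ln\mu_{\G}(\vec Q)]\leq k\ln M$ by (\ref{eqcell}).
Passing to the labelling can only decrease the divergence.
Hence $H(\vec L)\geq\Erw[-\ln P_0(\vec L)]-k\ln M$, and the assertion follows.
\end{proof}

\begin{lemma}\label{Lemma_graph}
We have $H(\G\mid\vec L)\geq\Erw[\ln|\cG(\vec L)|]-R-\Delta|A|\ln N-e^{Ck}N\sqrt\gamma$.
\end{lemma}

We defer the proof to Section~\ref{Sec_graph}.

\begin{proof}[Proof of Proposition~\ref{Prop_entropy}]
We compute $H(\underline\SIGMA\mid\G)$ in two ways.
Since $\vec z$ is a function of $(\G,\underline\SIGMA)$,
$$H(\underline\SIGMA\mid\G)=H(\vec z\mid\G)+k\Erw[H(\mu^*)]\leq\ln M+k\Erw[H(\mu^*)].$$
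Since $(\G,\underline\SIGMA)$ and $(\G,\vec L)$ determine each other,
$$H(\underline\SIGMA\mid\G)=H(\vec L)+H(\G\mid\vec L)-\ln|\cG|.$$
Let $U=\bck{X(\G,\nix)}_{(\mu^*)^{\otimes k}}-kH(\mu^*)$.
Combining the two displays with Lemmas~\ref{Lemma_labels} and~\ref{Lemma_graph} and with (\ref{eqcount}), we obtain
$$\Erw[U]\leq R+(k+1)\ln M+\Delta|A|\ln N+e^{Ck}N\sqrt\gamma.$$
On the other hand, $U\geq-\ln\Xi(\G)$ by (\ref{eqfirst}).
So the negative part of $U$ has expectation at most $\ln(1+\Erw[\Xi(\G)])\leq R$.
The above bound thus holds for $\Erw|U|$ as well.
Finally, (\ref{eqX}) and (\ref{eqalpha}) give
$$k\,\Erw|H(\mu^*)-H_{\G}(\mu^*)|\leq\Erw|U|+R+e^{Ck}N\gamma^{1/4}.$$
Divide by $k$ and recall that $\gamma\leq1$ and $\ln M=\ln\#\vec S+|A|\ln q$.
\end{proof}

\subsection{Proof of Lemma~\ref{Lemma_cavity}}\label{Sec_cavity}
Let $a,b\notin A$ be distinct similar constraints and let $j\leq d(a)$.
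Let $G^j$ be the {\em switching} of $G$ in which the clones $(a,j)$ and $(b,j)$ exchange their partners.
The map $G\mapsto G^j$ is an involution on $\cG$.
It leaves every cell $Q_G(z)$ unchanged, and it changes each $\ln\psi_G(\sigma)$ by at most $4\beta$.
For $s,s'\in\Omega^{d(a)}$ let $(\tilde s,\tilde s')$ arise from $(s,s')$ by exchanging the $j$th coordinates.

Fix $z$ with $Q_G(z)\neq\emptyset$.
Let $c(G,z)$ be the value of $\cor_{\nu}(a,b)$ in $G$ for $\nu=\mu_G[\nix|Q_G(z)]$.
Consider the measure on $Q_G(z)$ that is proportional to the product of the weights of all constraints except $a$ and $b$.
It is the same for $G$ and $G^j$.
Let $\kappa$ be the distribution of $(s,s')=(\SIGMA(\partial_Ga),\SIGMA(\partial_Gb))$ under this measure, and let $\kappa_1,\kappa_2$ be the distributions of $s$ and $s'$.

Reweighting $\kappa$ by $\psi_a\otimes\psi_b$ gives $\nu_{\marg a,b}$.
Hence, by {\bf E3} and {\bf E2},
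$$\TV{\kappa-\kappa_1\otimes\kappa_2}\leq Cc(G,z).$$
The same argument in $G^j$ shows that the distribution of $(\tilde s,\tilde s')$ is within $Cc(G^j,z)$ of a product measure.
But $s_j$ is a coordinate of $\tilde s'$, while all other coordinates of $s$ belong to $\tilde s$.
So $\kappa_1$ is within $Cc(G^j,z)$ of a distribution under which $s_j$ is independent of the other coordinates.
Using this and {\bf E2} for each $j$ in turn, we find that $\kappa_1$ is within $C\sum_jc(G^j,z)$ of the product of its one-dimensional marginals.
Reweighting by $\psi_a\otimes\psi_b$ once more and projecting to $s$, we conclude that
$$\eta_a(\nu)\leq C\Big(c(G,z)+\sum_jc(G^j,z)\Big).$$

The probability $\pr[\G=G,\vec z=z]=Z_z(G)/(|\cG|Z(G))$ changes by a factor of at most $e^{8\beta}$ under a switching.
Therefore,
\begin{equation}\label{eqeta}
\Erw[\eta_a(\mu^*)]\leq C\,\Erw[\cor_{\mu^*}(a,b)].
\end{equation}
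Let $W\subset F\setminus A$ be a similarity class with $|W|\geq2$, and let $\Gamma=\sum_{a,b\in W}\Erw[\cor_{\mu^*}(a,b)]$.
Then $\Gamma\leq\min\{|W|^2,N^2\gamma\}$.
Averaging (\ref{eqeta}) over $b\in W\setminus\{a\}$ gives
$$\sum_{a\in W}\Erw[\eta_a(\mu^*)]\leq C\Gamma/|W|\leq C\sqrt\Gamma\leq CN\sqrt\gamma.$$
There are at most $C$ similarity classes, and one of size one contributes at most one.
Finally, if $a\in A$, then $\mu^*_{\marg a}$ is a point mass and $\eta_a(\mu^*)=0$. \qed

\subsection{Proof of Lemma~\ref{Lemma_graph}}\label{Sec_graph}
We want to switch only edges whose constraints have nearly the same marginals.
To this end we reveal a little more than the labelling.

Let $\hat\rho_a\in\cP(\Omega^{d(a)})$ be the empirical distribution of the $k$ entries of the label of $a$.
If $a\notin A$, we give the clone $(a,j)$ the {\em mark} $(W,j,\hat\rho_a)$, where $W$ is the group of $a$.
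There are at most $k^C$ such marks.
Each clone of a constraint in $A$ gets a mark of its own.
Partition the constraint clones into {\em classes} $K$ according to their label and their mark.
The classes are determined by the labelling, the clones in a class have the same type, and at most $e^{Ck}$ classes have more than one element.

Let $\vec Y$ list, for each variable clone, the mark of its partner in $\G$.
Given $\vec L=L$, there are at most $k^{CN}N^{\Delta|A|}$ possible values $Y$.
They split $\cG(L)$ into sets $\cG(L,Y)$.
Each of these consists of all matchings that send every class $K$ to a prescribed set of variable clones, so they all have the same size.
Hence
\begin{equation}\label{eqmarks}
\Erw[\ln|\cG(\vec L)|]-H(\G\mid\vec L)\leq CN\ln k+\Delta|A|\ln N+\Erw[\ln|\cG(\vec L,\vec Y)|]-H(\G\mid\vec L,\vec Y).
\end{equation}

By (\ref{eqjoint}), the distribution of $\G$ given $\vec L,\vec Y$ is strictly positive on $\cG(\vec L,\vec Y)$ and proportional to $Z(G)^{-1}Z_{\vec z}(G)^{1-k}$.
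We apply Lemma~\ref{Lemma_LSI} to it.
A switching changes $\ln Z$ by at most $4\beta$, and $\ln u\leq u-1$.
We thus obtain
\begin{equation}\label{eqLSI}
\Erw[\ln|\cG(\vec L,\vec Y)|]-H(\G\mid\vec L,\vec Y)\leq4\beta N+(k-1)\,\Erw\sum_K\frac1{|K|}\sum_{\substack{e,e'\in K\\e\neq e'}}\left(\frac{Z_{\vec z}(\G^{ee'})}{Z_{\vec z}(\G)}-1\right).
\end{equation}

Consider distinct clones $e,e'$ in the same class.
They are of the form $e=(a,j)$, $e'=(b,j)$, where $a,b\notin A$ are distinct constraints in the same group and $\hat\rho_a=\hat\rho_b$.
The switching does not alter the cell.
So, in the notation of Section~\ref{Sec_cavity},
$$\frac{Z_{\vec z}(\G^{ee'})}{Z_{\vec z}(\G)}=\sum_{s,s'}\mu^*_{\marg a,b}(s,s')\,\frac{\psi_a(\tilde s)\psi_b(\tilde s')}{\psi_a(s)\psi_b(s')}.$$
Put $\rho=\mu^*_{\marg a}$ and $\rho'=\mu^*_{\marg b}$, and introduce the symmetric bilinear form
$$B(u,v)=\sum_{s,s'}u(s)v(s')\,\frac{\psi_a(\tilde s)\psi_a(\tilde s')}{\psi_a(s)\psi_a(s')}.$$
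It satisfies $|B(u,v)|\leq e^{4\beta}\|u\|_1\|v\|_1$.
By (\ref{eqclose}), the above ratio is at most $B(\rho,\rho')+C(\cor_{\mu^*}(a,b)+1/k)$.

The key point is that $B(u,u)=1$ for all $u\in\cR(\psi_a)$.
Indeed, let $u=\psi_af$ for a product function $f$.
Then $f(s)f(s')=f(\tilde s)f(\tilde s')$, and therefore $B(u,u)=\sum_{s,s'}u(\tilde s)u(\tilde s')=1$.
By (\ref{eqclose}), every element of $\cR(\psi_b)$ is within $C/k$ of $\cR(\psi_a)$.
Consequently,
$$B(\rho,\rho)\leq1+C\eta_a(\mu^*),\qquad B(\rho',\rho')\leq1+C(\eta_b(\mu^*)+1/k).$$
Now $2B(\rho,\rho')=B(\rho,\rho)+B(\rho',\rho')-B(\rho-\rho',\rho-\rho')$.
Since $\hat\rho_a=\hat\rho_b$, we have $\|\rho-\rho'\|_1^2\leq2\|\rho-\hat\rho_a\|_1^2+2\|\rho'-\hat\rho_b\|_1^2$.
Altogether,
\begin{equation}\label{eqratio}
\frac{Z_{\vec z}(\G^{ee'})}{Z_{\vec z}(\G)}-1\leq C\big(g_a+g_b+\cor_{\mu^*}(a,b)\big),\qquad\mbox{where}\quad g_a=\eta_a(\mu^*)+\|\mu^*_{\marg a}-\hat\rho_a\|_1^2+\frac1k.
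\end{equation}

It remains to sum (\ref{eqratio}) with the weights from (\ref{eqLSI}).
Whatever the classes are, the terms $g_a+g_b$ add up to at most $2\Delta\sum_{a\in F}g_a$.
Given $\G$ and $\vec z$, the measure $\hat\rho_a$ is the empirical distribution of $k$ independent samples from $\mu^*_{\marg a}$.
Hence $\Erw\|\mu^*_{\marg a}-\hat\rho_a\|_1^2\leq q/k$, and Lemma~\ref{Lemma_cavity} yields
$$\Erw\sum_{a\in F}g_a\leq C(1+N\sqrt\gamma+N/k).$$
For a class $K$ let $\Gamma_K$ be the sum of $\cor_{\mu^*}(a,b)$ over its ordered pairs of distinct clones.
Then $\Gamma_K\leq\min\{|K|^2,N^2\gamma_{\G}(\mu^*)\}$, and so $\Gamma_K/|K|\leq N\sqrt{\gamma_{\G}(\mu^*)}$.
At most $e^{Ck}$ classes contribute, whence $\Erw\sum_K\Gamma_K/|K|\leq e^{Ck}N\sqrt\gamma$.
The right hand side of (\ref{eqLSI}) is therefore at most $CN+e^{Ck}(1+N\sqrt\gamma)$.
Together with (\ref{eqmarks}) this proves the lemma. \qed

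\begin{thebibliography}{99}

\bibitem{ASS} M.~Aizenman, R.~Sims, S.~Starr: Extended variational principle for the Sherrington--Kirkpatrick spin-glass model. Phys.\ Rev.\ B {\bf68} (2003) 214403.

\bibitem{BBS} \'A.~Backhausz, C.~Bordenave, B.~Szegedy: Typicality and entropy of processes on infinite trees. arXiv:2102.02653.

\bibitem{BC} V.~Bapst, A.~Coja-Oghlan: Harnessing the Bethe free energy. Random Structures and Algorithms {\bf49} (2016) 694--741. arXiv:1504.03975.

\bibitem{BT} S.~Bobkov, P.~Tetali: Modified logarithmic Sobolev inequalities in discrete settings. J.\ Theoret.\ Probab.\ {\bf19} (2006) 289--336.

\bibitem{Bowen} L.~Bowen: The ergodic theory of free group actions: entropy and the $f$-invariant. Groups Geom.\ Dyn.\ {\bf4} (2010) 419--432.

\bibitem{ChP} W.-K.~Chen, D.~Panchenko: On the TAP free energy in the mixed $p$-spin models. Comm.\ Math.\ Phys.\ {\bf362} (2018) 219--252.

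\bibitem{CPS} W.-K.~Chen, D.~Panchenko, E.~Subag: The generalized TAP free energy. Comm.\ Pure Appl.\ Math.\ {\bf76} (2023) 1329--1415.

\bibitem{CWZ} Z.~Chen, C.~Wang, X.~Zhang: Zero-freeness for random regular graphs up to the replica symmetry breaking threshold. arXiv:2610.40510.

\bibitem{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins, L.~Zdeborov\'a: Information-theoretic thresholds from the cavity method. Adv.\ Math.\ {\bf333} (2018) 694--795.

\bibitem{CLMS} A.~Coja-Oghlan, P.~Loick, B.~Mezei, G.~Sorkin: The Ising antiferromagnet and max cut on random regular graphs. SIAM J.\ Discrete Math.\ {\bf36} (2022) 1306--1342.

\bibitem{CP1} A.~Coja-Oghlan, W.~Perkins: Belief Propagation on replica symmetric random factor graph models. Ann.\ Inst.\ Henri Poincar\'e D {\bf5} (2018) 211--249.

\bibitem{CP2} A.~Coja-Oghlan, W.~Perkins: Bethe states of random factor graphs. Comm.\ Math.\ Phys.\ {\bf366} (2019) 173--201.

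\bibitem{CP3} A.~Coja-Oghlan, W.~Perkins: Spin systems on Bethe lattices. Comm.\ Math.\ Phys.\ {\bf372} (2019) 441--523.

\bibitem{COPS} A.~Coja-Oghlan, W.~Perkins, K.~Skubch: Limits of discrete distributions and Gibbs measures on random graphs. arXiv:1512.06798.

\bibitem{CT} T.~Cover, J.~Thomas: Elements of information theory. 2nd edition, Wiley (2006).

\bibitem{DMS} A.~Dembo, A.~Montanari, N.~Sun: Factor models on locally tree-like graphs. Ann.\ Probab.\ {\bf41} (2013) 4162--4213.

\bibitem{GQ} F.~Gao, J.~Quastel: Exponential decay of entropy in the random transposition and Bernoulli--Laplace models. Ann.\ Appl.\ Probab.\ {\bf13} (2003) 1591--1600.

\bibitem{Goel} S.~Goel: Modified logarithmic Sobolev inequalities for some models of random walk. Stochastic Process.\ Appl.\ {\bf114} (2004) 51--79.

\bibitem{pnas} F.~Krzakala, A.~Montanari, F.~Ricci-Tersenghi, G.~Semerjian, L.~Zdeborov\'a: Gibbs states and the set of solutions of random constraint satisfaction problems. Proc.\ Natl.\ Acad.\ Sci.\ {\bf104} (2007) 10318--10323.

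\bibitem{MM} M.~M\'ezard, A.~Montanari: Information, physics and computation. Oxford University Press (2009).

\bibitem{MP} M.~M\'ezard, G.~Parisi: The Bethe lattice spin glass revisited. Eur.\ Phys.\ J.\ B {\bf20} (2001) 217--233.

\bibitem{Montanari} A.~Montanari: Estimating random variables from random sparse observations. Eur.\ Trans.\ Telecommun.\ {\bf19} (2008) 385--403.

\bibitem{OAI} OpenAI: The M\'ezard--Parisi formula for diluted spin glasses. Preprint (2026), {\tt github.com/openai/math}.

\bibitem{Pan1} D.~Panchenko: The M\'ezard--Parisi formula. arXiv:2610.39545.

\bibitem{Pan2} D.~Panchenko: The M\'ezard--Parisi formula for diluted Potts models. arXiv:2611.20345.

\bibitem{RT} P.~Raghavendra, N.~Tan: Approximating CSPs with global cardinality constraints using SDP hierarchies. Proc.\ 23rd SODA (2012) 373--387.

\bibitem{Shriver} C.~Shriver: Typical sofic entropy and local limits for free group shift systems. arXiv:2308.08041.

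\bibitem{Subag} E.~Subag: Free energy landscapes in spherical spin glasses. Duke Math.\ J.\ {\bf173} (2024) 1291--1357.

\end{thebibliography}

\end{document}
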